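# A short proof of the local-global principle for parametrized ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heine proved that an ∞-category over $\mathcal C$ amounts to its fibres, with their actions by automorphisms in $\mathcal C$, together with a locally cartesian fibration gluing their presheaf categories. We prove the full $(\infty,2)$-categorical statement using one comma category, the Yoneda lemma and ordinary Kan extension.

## 1. Introduction

"Category" means ∞-category, $\mathcal S$ is the category of spaces, and $\mathcal P(\mathcal A)=\operatorname{Fun}(\mathcal A^{\rm op},\mathcal S)$. A functor is *cocontinuous* if it preserves small colimits. Between presentable categories, this is the same as being a left adjoint [HTT, 5.5.2.9].

Let $\mathcal C$ be a small category with maximal subgroupoid $\iota\mathcal C$. Write $\mathbf L_{\mathcal C}$ for the $(\infty,2)$-category called $\mathrm{LoCART}^L_{\mathcal C}$ in [H, §1].

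- Its objects are locally cartesian fibrations over $\mathcal C$ with presentable fibres and cocontinuous transport functors.
- Its morphisms are functors over $\mathcal C$ that are cocontinuous on each fibre. They need not preserve locally cartesian arrows.
- Its 2-morphisms are natural transformations over $\mathcal C$.

**Theorem** (Heine [H, Theorems 1.1 and 4.1]). *There is a pullback square of $(\infty,2)$-categories*

$$
\begin{array}{ccc}
\mathbf{Cat}_{/\mathcal C}&\xrightarrow{\ \mathcal P^{\mathcal C}\ }&\mathbf L_{\mathcal C}\\
\downarrow&&\downarrow\\
\mathbf{Cat}_{/\iota\mathcal C}&\xrightarrow{\ \mathcal P^{\iota\mathcal C}\ }&\mathbf L_{\iota\mathcal C}
\end{array}
$$

*whose vertical arrows are base change and whose horizontal arrows take presheaves fibrewise. The bottom arrow is equivalent to*

$$
\mathcal P:\prod_{c\in\pi_0\iota\mathcal C}\mathbf{Cat}[\Omega_c]\longrightarrow\prod_{c\in\pi_0\iota\mathcal C}\mathbf{Pr}^L[\Omega_c],
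$$

*where $[\Omega_c]$ denotes objects with an action of $\operatorname{Aut}(c)$.*

### Previous proofs

Heine first constructs fibrewise presheaves for a cocartesian fibration. For this he straightens the fibration and identifies the universal cocartesian fibration with the category of representable right fibrations. He reaches arbitrary functors through the cocartesian envelope. He then proves a universal property using relative Kan extensions into a bicartesian fibration in a larger universe, and finishes with a reduction to $\mathcal C=[1]$.

Lurie [K, Tag 05K8] proves the existence and the universal property of fibrewise cocompletions, for any class of colimits. The theorem follows formally from these, as in Step 5 below, and this is the most direct earlier route I know. Lurie also reduces existence to the cocartesian case [K, 05M1], which he treats using cocartesian duals [K, 05LM]. His universal property again rests on relative Kan extensions [K, 05L9, 05L3].

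Blom [B] proves the related classification of categories over $\mathcal C$ by lax functors, using a universal property of Morita double ∞-categories.

### What is new

The contribution is the proof. Given $p:\mathcal B\to\mathcal C$, consider the comma category $\mathcal G(\mathcal B)$ of pairs

$$
\bigl(c\in\mathcal C,\ \ X\to\operatorname{Map}_{\mathcal C}(p-,c)\ \text{ in }\mathcal P(\mathcal B)\bigr).
$$

It replaces both technical parts of the earlier proofs.

1. It contains $\mathcal P^{\mathcal C}(\mathcal B)$ as a full subcategory, for every $p$. So there is no preliminary cocartesian case, and no envelope, dual fibration or straightening over $\mathcal C$.
2. Functors into it over $\mathcal C$ form a slice of an ordinary functor category. So one ordinary adjunction replaces the theory of relative colimits and relative Kan extensions.

Section 3 contains the whole proof and uses no result of [H] or [K]. Section 4, which the proof does not need, recovers the universal property for arbitrary targets in $\mathbf L_{\mathcal C}$.

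Some ideas are borrowed. Our "free pairs" are Lurie's fibrewise cocompletions [K, 05K9], and Lemma 2(b), proved directly here, is the constant-target case of [K, 05L9]. Heine also passes to a fibrewise coreflective subcategory and also enlarges the target. Our $\mathcal G(\mathcal B)$ plays the role of his presheaves on the envelope. It is suggested by the view of functors into $\mathcal C$ as enriched categories [G, FL].

## 2. Conventions and standard facts

We use quasi-categories, and model $(\infty,2)$-categories by categories enriched in quasi-categories. "Small" includes essentially small. Full subcategories are closed under equivalences. A *category over $\mathcal C$* is an isofibration $\mathcal D\to\mathcal C$, with fibres $\mathcal D_c$. The hom-categories of $\mathbf{Cat}_{/\mathcal C}$ are $\operatorname{Fun}_{\mathcal C}(-,-)$.

A functor $\mathcal D\to\mathcal E$ over $\mathcal C$ is *fibrewise cocontinuous* if each $\mathcal D_c\to\mathcal E_c$ is cocontinuous. Such functors span $\operatorname{Fun}^L_{\mathcal C}(\mathcal D,\mathcal E)$. For a functor $\mathcal D\to\mathcal X$ to a category not over $\mathcal C$, the term means that each $\mathcal D_c\to\mathcal X$ is cocontinuous.

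For $\alpha:c\to c'$, $x\in\mathcal D_c$ and $y\in\mathcal D_{c'}$, let $\operatorname{Map}_\alpha(x,y)$ be the fibre of $\operatorname{Map}_{\mathcal D}(x,y)\to\operatorname{Map}_{\mathcal C}(c,c')$ over $\alpha$. The functor $\mathcal D\to\mathcal C$ is locally cartesian exactly when each presheaf $\operatorname{Map}_\alpha(-,y)$ on $\mathcal D_c$ is representable. The transport $\alpha^*$ is then characterized by the natural equivalence

$$
\operatorname{Map}_\alpha(x,y)\simeq\operatorname{Map}_{\mathcal D_c}(x,\alpha^*y).\tag{1}
$$

In particular, every $\mathcal D\in\mathbf L_{\mathcal C}$ is locally small.

Besides the Yoneda lemma, we use three facts. Here $\mathcal A$ is small and $\mathcal X$ is cocomplete.

**(A) Presheaves** [HTT, §5.1.5]. The representables generate $\mathcal P(\mathcal A)$ under small colimits. The left Kan extension $\hat f:\mathcal P(\mathcal A)\to\mathcal X$ of any $f:\mathcal A\to\mathcal X$ is cocontinuous. If $\mathcal X$ is locally small, $\hat f$ has the right adjoint $x\mapsto\operatorname{Map}(f-,x)$.

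**(B) Slices** [HTT, 1.2.13.8, 5.1.2.3, 5.5.3.10, 6.1.3.14]. Slices of $\mathcal P(\mathcal A)$ are presentable. Their colimits are computed pointwise on underlying presheaves and are preserved by pullback. In particular, a functor to $\mathcal S_{/T}$ is cocontinuous if and only if its fibre over each point of $T$ is.

**(C) Ordinary Kan extension** [HTT, §4.3.2, over a point]. Let $j:\mathcal A\subset\mathcal D$ be a full subcategory of a locally small category. Restriction $j^*:\operatorname{Fun}(\mathcal D,\mathcal X)\to\operatorname{Fun}(\mathcal A,\mathcal X)$ has a fully faithful left adjoint, given by $(j_!f)(d)=\operatorname{colim}_{\mathcal A_{/d}}f$.

## 3. The proof

A *free pair* $(\mathcal D,\mathcal B)$ consists of $\mathcal D\in\mathbf L_{\mathcal C}$ and a full subcategory $\mathcal B\subset\mathcal D$ such that each $\mathcal B_c$ is small and the cocontinuous extension $\mathcal P(\mathcal B_c)\to\mathcal D_c$ is an equivalence. Then $\mathcal B$ is a small category over $\mathcal C$, and $\mathcal B_c$ generates $\mathcal D_c$ under colimits.

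Free pairs form an $(\infty,2)$-category $\mathbf{Free}_{\mathcal C}$. The hom-category from $(\mathcal D,\mathcal B)$ to $(\mathcal D',\mathcal B')$ is the full subcategory of $\operatorname{Fun}^L_{\mathcal C}(\mathcal D,\mathcal D')$ on the functors carrying $\mathcal B$ into $\mathcal B'$. There are forgetful functors

$$
\mathbf{Cat}_{/\mathcal C}\xleftarrow{\ U\ }\mathbf{Free}_{\mathcal C}\xrightarrow{\ V\ }\mathbf L_{\mathcal C},
\qquad U(\mathcal D,\mathcal B)=\mathcal B,\quad V(\mathcal D,\mathcal B)=\mathcal D.
$$

Steps 1–4 show that $U$ is an equivalence. Step 5 deduces the theorem.

### Step 1. The comma category

Let $p:\mathcal B\to\mathcal C$ be a small category over $\mathcal C$. Define $h:\mathcal C\to\mathcal P(\mathcal B)$ by $h_c=\operatorname{Map}_{\mathcal C}(p-,c)$. Let

$$
\mathcal G=\mathcal G(\mathcal B)=\operatorname{Fun}([1],\mathcal P(\mathcal B))\times_{\mathcal P(\mathcal B)}\mathcal C
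$$

be the pullback along $h$ of evaluation at $1$. It is a category over $\mathcal C$ with fibres $\mathcal P(\mathcal B)_{/h_c}$. For objects $X\to h_c$ and $Y\to h_{c'}$,

$$
\operatorname{Map}_{\mathcal G}(X,Y)\simeq\operatorname{Map}_{\mathcal P(\mathcal B)}(X,Y)\times_{\operatorname{Map}_{\mathcal P(\mathcal B)}(X,h_{c'})}\operatorname{Map}_{\mathcal C}(c,c').\tag{2}
$$

Taking the fibre over $\alpha$ gives (1) with $\alpha^*Y=h_c\times_{h_{c'}}Y$. Hence $\mathcal G\in\mathbf L_{\mathcal C}$ by (B).

The definition of $\mathcal G$ also gives, naturally in $q:\mathcal D\to\mathcal C$,

$$
\operatorname{Fun}_{\mathcal C}(\mathcal D,\mathcal G)\simeq\operatorname{Fun}(\mathcal D,\mathcal P(\mathcal B))_{/hq}.\tag{3}
$$

By (B), the fibrewise cocontinuous functors on the left correspond to the maps $F\to hq$ with $F$ fibrewise cocontinuous.

Suppose now that $\mathcal D$ is locally small and contains $\mathcal B$ as a full subcategory, with $q|_{\mathcal B}=p$. Define $N:\mathcal D\to\mathcal P(\mathcal B)$ by $Nd=\operatorname{Map}_{\mathcal D}(-,d)|_{\mathcal B}$. The action of $q$ on mapping spaces is a transformation $N\to hq$. By (3), it defines a functor $\nu:\mathcal D\to\mathcal G$ over $\mathcal C$.

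**Lemma 1.** *For $b\in\mathcal B$ and $Y\in\mathcal G_c$, evaluation at $\mathrm{id}_b$ is an equivalence $\operatorname{Map}_{\mathcal G}(\nu b,Y)\simeq Y(b)$ over $\operatorname{Map}_{\mathcal C}(pb,c)$. Consequently $\operatorname{Map}_{\mathcal D}(b,d)\to\operatorname{Map}_{\mathcal G}(\nu b,\nu d)$ is an equivalence for every $d\in\mathcal D$.*

*Proof.* The presheaf $Nb$ is represented by $b$. By Yoneda, the right side of (2) is therefore $Y(b)\times_{h_c(b)}\operatorname{Map}_{\mathcal C}(pb,c)$. The second leg is $\alpha\mapsto\alpha\circ\mathrm{id}_{pb}$, the identity. This proves the first claim. The second follows because the composite

$$
\operatorname{Map}_{\mathcal D}(b,d)\to\operatorname{Map}_{\mathcal G}(\nu b,\nu d)\simeq(Nd)(b)
$$

is $f\mapsto f\circ\mathrm{id}_b$. ∎

### Step 2. $U$ is essentially surjective

Let $\mathcal B\in\mathbf{Cat}_{/\mathcal C}$. Lemma 1 with $\mathcal D=\mathcal B$ shows that $\nu:\mathcal B\to\mathcal G$ is fully faithful. Identify $\mathcal B$ with its essential image. By (A), the inclusion $\mathcal B_c\subset\mathcal G_c$ extends to an adjunction

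$$
\lambda_c:\mathcal P(\mathcal B_c)\rightleftarrows\mathcal G_c:\rho_c .
$$

By Lemma 1, $(\rho_cY)(b)$ is the fibre of $Y(b)\to\operatorname{Map}_{\mathcal C}(c,c)$ over $\mathrm{id}_c$. So $\rho_c$ is cocontinuous by (B). The unit $\mathrm{id}\to\rho_c\lambda_c$ is invertible on representables, and hence everywhere. Thus $\lambda_c$ is fully faithful, and its essential image $\mathcal D_c$ is the closure of $\mathcal B_c$ under colimits in $\mathcal G_c$.

Transport along an equivalence of $\mathcal C$ preserves $\mathcal B$ and colimits, so the $\mathcal D_c$ are the fibres of a full subcategory $\mathcal D\subset\mathcal G$ closed under equivalences. For $\alpha:c\to c'$, $X\in\mathcal D_c$ and $Y\in\mathcal D_{c'}$,

$$
\operatorname{Map}_\alpha(X,Y)\simeq\operatorname{Map}_{\mathcal G_c}(X,\alpha^*Y)\simeq\operatorname{Map}_{\mathcal D_c}(X,\lambda_c\rho_c\alpha^*Y).
$$

Hence $\mathcal D\to\mathcal C$ is locally cartesian, with cocontinuous transports $\lambda_c\rho_c\alpha^*$. So $(\mathcal D,\mathcal B)$ is a free pair.

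### Step 3. Every free pair embeds in its comma category

**Lemma 2.** *Let $(\mathcal D,\mathcal B)$ be a free pair, with inclusion $j:\mathcal B\subset\mathcal D$.*

*(a) The functor $\nu:\mathcal D\to\mathcal G(\mathcal B)$ is fibrewise cocontinuous and fully faithful.*

*(b) For cocomplete $\mathcal X$, the essential image of $j_!:\operatorname{Fun}(\mathcal B,\mathcal X)\to\operatorname{Fun}(\mathcal D,\mathcal X)$ consists of the fibrewise cocontinuous functors.*

*Proof.* (a) Let $b\in\mathcal B_c$ and $c'\in\mathcal C$. Regard $\operatorname{Map}_{\mathcal D}(b,-)$ as a functor $\mathcal D_{c'}\to\mathcal S_{/\operatorname{Map}(c,c')}$. By (1), its fibre over $\alpha$ is the composite

$$
\mathcal D_{c'}\xrightarrow{\ \alpha^*\ }\mathcal D_c\simeq\mathcal P(\mathcal B_c)\xrightarrow{\ \mathrm{ev}_b\ }\mathcal S,
$$

which is cocontinuous. By (B), $N$ and $\nu$ are fibrewise cocontinuous.

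For full faithfulness, it suffices to show that $\operatorname{Map}_\alpha(x,y)\to\operatorname{Map}_\alpha(\nu x,\nu y)$ is an equivalence for each $\alpha:c\to c'$. By (1) and the cocontinuity just proved, both sides turn colimits in $x\in\mathcal D_c$ into limits. So we may assume $x\in\mathcal B_c$, where Lemma 1 applies.

(b) By Yoneda, $N$ identifies $\mathcal B_{/d}$ with $\mathcal B_{/Nd}$. The formula in (C) therefore shows that the canonical map $j_!f\to\hat f\circ N$ is an equivalence. Its target is fibrewise cocontinuous by (A) and the proof of (a).

Conversely, if $F$ is fibrewise cocontinuous, the counit $j_!j^*F\to F$ is a map of fibrewise cocontinuous functors. It is invertible on $\mathcal B$, and hence everywhere. ∎

### Step 4. $U$ is an equivalence on hom-categories

Let $(\mathcal D,\mathcal B)$ and $(\mathcal D',\mathcal B')$ be free pairs. Put $\mathcal G'=\mathcal G(\mathcal B')$ and $\mathcal X=\mathcal P(\mathcal B')$. Let $H=h'q:\mathcal D\to\mathcal X$, where $q:\mathcal D\to\mathcal C$ is the projection and $h'$ is the functor defining $\mathcal G'$.

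By (3) and Lemma 2(b), $\operatorname{Fun}^L_{\mathcal C}(\mathcal D,\mathcal G')$ is the full subcategory of $\operatorname{Fun}(\mathcal D,\mathcal X)_{/H}$ on the maps $j_!f\to H$. Since $j_!$ is a fully faithful left adjoint of $j^*$, restriction identifies this with the category $\operatorname{Fun}(\mathcal B,\mathcal X)_{/j^*H}$ of maps $f\to j^*H$. This requires no cocontinuity of $H$. By (3) again, restriction is an equivalence

$$
\operatorname{Fun}^L_{\mathcal C}(\mathcal D,\mathcal G')\xrightarrow{\ \simeq\ }\operatorname{Fun}_{\mathcal C}(\mathcal B,\mathcal G').\tag{4}
$$

By Lemma 2(a), we may identify $\mathcal D'$ with a full subcategory of $\mathcal G'$ whose fibres are closed under colimits. A fibrewise cocontinuous functor $\mathcal D\to\mathcal G'$ carrying $\mathcal B$ into $\mathcal B'$ then lands in $\mathcal D'$, because $\mathcal B_c$ generates $\mathcal D_c$. So the preimage of $\operatorname{Fun}_{\mathcal C}(\mathcal B,\mathcal B')$ under (4) is exactly the hom-category of $\mathbf{Free}_{\mathcal C}$.

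Together with Step 2, this proves that $U$ is an equivalence of $(\infty,2)$-categories, for every small base.

### Step 5. The square

Define $\mathcal P^{\mathcal C}=VU^{-1}$. By construction, $\mathcal P^{\mathcal C}(\mathcal B)$ naturally contains $\mathcal B$ as a full subcategory, and the inclusion is the Yoneda embedding on each fibre. Base change gives a strictly commutative diagram of enriched categories

$$
\begin{array}{ccccc}
\mathbf{Cat}_{/\mathcal C}&\xleftarrow{\ \simeq\ }&\mathbf{Free}_{\mathcal C}&\xrightarrow{\ V\ }&\mathbf L_{\mathcal C}\\
\downarrow&&\downarrow&&\downarrow\\
\mathbf{Cat}_{/\iota\mathcal C}&\xleftarrow{\ \simeq\ }&\mathbf{Free}_{\iota\mathcal C}&\xrightarrow{\ V\ }&\mathbf L_{\iota\mathcal C}.
\end{array}
$$

The categories $\mathcal D$ and $\iota\mathcal C\times_{\mathcal C}\mathcal D$ have the same objects, the same equivalences and the same fibres. So their full subcategories correspond bijectively. Freeness is a condition on fibres, and $F(\mathcal B)\subset\mathcal B'$ is a condition on objects. Hence the right square is a strict pullback.

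On hom-categories, $V$ is the inclusion of a full subcategory closed under equivalences, and so is an isofibration. Also, $V$ lifts equivalences, since $\mathcal B$ can be transported along an equivalence out of or into $\mathcal D$. These two conditions make $V$ a fibration between fibrant enriched categories [HTT, A.3.2.24]. The strict pullback is therefore a pullback of $(\infty,2)$-categories. Inverting the two left-pointing equivalences gives the square of the theorem.

It remains to rewrite the bottom row. Categories over the groupoid

$$
\iota\mathcal C\simeq\coprod_{c\in\pi_0\iota\mathcal C}B\operatorname{Aut}(c)
$$

are the same as $\iota\mathcal C$-indexed diagrams of categories, and all their transports are equivalences. Under this standard identification, the bottom row is $\operatorname{Fun}(\iota\mathcal C,-)$ applied to the row for a point. Over a point, $VU^{-1}$ is the usual functor $\mathcal P:\mathbf{Cat}\to\mathbf{Pr}^L$. This gives the stated product description and proves the theorem. ∎

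## 4. Complement: arbitrary targets

Heine defines the functoriality of $\mathcal P^{\mathcal C}$ by a universal property. Our functor has this property too, so the square above is his canonical square.

**Proposition.** *For a free pair $(\mathcal D,\mathcal B)$ and any $r:\mathcal E\to\mathcal C$ in $\mathbf L_{\mathcal C}$, restriction $\operatorname{Fun}^L_{\mathcal C}(\mathcal D,\mathcal E)\to\operatorname{Fun}_{\mathcal C}(\mathcal B,\mathcal E)$ is an equivalence.*

*Proof.* The definition of $\mathcal G$, formula (3) and Lemma 1 need only local smallness. Applied to $r^{\rm op}$, they give a fully faithful functor $\nu:\mathcal E^{\rm op}\to\mathcal G(\mathcal E^{\rm op})$ over $\mathcal C^{\rm op}$. The fibre of the target over $c$ is $\mathcal Y_{/\operatorname{Map}(c,r-)}$, where $\mathcal Y=\operatorname{Fun}(\mathcal E,\mathcal S)$. Small limits in this fibre exist, and are preserved and jointly detected by the functors

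$$
\Phi_{e,\alpha}(Y)=Y(e)\times_{\operatorname{Map}(c,re)}\{\alpha\},\qquad e\in\mathcal E,\quad \alpha:c\to re.
$$

By (1), $\Phi_{e,\alpha}(\nu x)\simeq\operatorname{Map}_{\mathcal E_c}(x,\alpha^*e)$. So $\nu$ is fibrewise continuous, meaning that it preserves small limits on fibres. As in Step 4, it now suffices to show that restriction identifies the fibrewise continuous functors $\mathcal D^{\rm op}\to\mathcal G(\mathcal E^{\rm op})$ over $\mathcal C^{\rm op}$ with all functors $\mathcal B^{\rm op}\to\mathcal G(\mathcal E^{\rm op})$ over $\mathcal C^{\rm op}$.

Put $H(d)=\operatorname{Map}_{\mathcal C}(qd,r-)$. By (3), restriction is

$$
j^*:\operatorname{Fun}(\mathcal D^{\rm op},\mathcal Y)_{/H}\to\operatorname{Fun}(\mathcal B^{\rm op},\mathcal Y)_{/j^*H}.
$$

It has the right adjoint $RM=j_*M\times_{j_*j^*H}H$, where $j_*$ is right Kan extension. The counit is invertible, so $R$ is fully faithful. Since $H$ is constant on $\mathcal D_c$, we have, naturally in $d\in\mathcal D_c$,

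$$
\Phi_{e,\alpha}(RM(d))\simeq(j_*M)(d)(e)\times_{(j_*j^*H)(d)(e)}\{\alpha\}.
$$

By Lemma 2(b) with $\mathcal X=\mathcal Y^{\rm op}$, this is a pullback of continuous functors $\mathcal D_c^{\rm op}\to\mathcal S$. Thus $RM$ is fibrewise continuous as a functor to $\mathcal G(\mathcal E^{\rm op})$. Conversely, if $F$ is such a fibrewise continuous functor, the unit $F\to Rj^*F$ is invertible on $\mathcal B$, and hence everywhere. So the essential image of $R$ consists exactly of the fibrewise continuous functors. ∎
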